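\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\HS}{{\scriptscriptstyle\rm HS}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Spectral Approximation Theorem\\ for Random Fourier Matrices.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm
\noindent{\bf Abstract}--- Bonami and Karoui showed that the squared singular values of a random Fourier matrix are close in $\ell^2$-norm to the eigenvalues of an integral operator, both in quadratic mean and with large probability. We give a short proof of their theorem, with the same constants. It rests on one observation: sampling the rows, or the columns, increases the mean squared distance from the spectrum to \emph{any} fixed ordered sequence by at most a variance. The squared errors of the two samplings therefore add. Besides basic Hilbert space theory, we use only the Hoffman--Wielandt inequality, whose proof is included, and the scalar inequality of McDiarmid. The argument also covers non stationary kernels and the $\ell^\infty$-norm. A simple example shows that the constants of the quadratic mean estimates cannot be lowered.

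\section{Introduction.}

Let $m>0$, let $P$ and $Q$ be probability laws on $\R$, and let $Y_1,\dots,Y_n$ and $Z_1,\dots,Z_n$ be independent random variables, the former with law $P$ and the latter with law $Q$. This note concerns the $n\times n$ random matrices $A$ and $H_\kappa$ with entries
\begin{equation}\label{entries}
A_{j,k}=\frac{\sqrt m}{n}\,e^{2i\pi mZ_jY_k},\qquad
(H_\kappa)_{j,k}=\frac1n\,\kappa(Y_j-Y_k),
\end{equation}
where $\kappa(x)=m\int e^{2i\pi mxz}\,dQ(z)$, and the operator
$$T_\kappa g(x)=\int\kappa(x-y)g(y)\,dP(y),\qquad g\in L^2(P).$$
For a positive semi-definite matrix or compact operator $S$, we write $\lambda(S)=(\lambda_j(S))_{j\ge0}$ for its non-zero eigenvalues, listed with multiplicity in non-increasing order and followed by zeros if they are finitely many.

The main theorem of Bonami and Karoui \cite[Theorem 2]{BK} states that, for every $\xi>0$, each of the inequalities
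\begin{equation}\label{main}
\|\lambda(A^*A)-\lambda(T_\kappa)\|_{\ell^2}\le\frac{\sqrt2\,m(\xi+1)}{\sqrt n},\qquad
\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}\le\frac{m(\xi+1)}{\sqrt n}
\end{equation}
holds with probability at least $1-e^{-\xi^2}$. It is built on the bounds $2m^2/n$ and $m^2/n$ for the expected squares of these two distances \cite[Theorem 1]{BK}, and it is accompanied by a comparison of $A^*A$ with $H_\kappa$ \cite[Theorem 3]{BK}. We prove all three theorems without using any result of \cite{BK}.

The $\ell^2$-approximation of spectra of integral operators goes back to Koltchinskii and Gin\'e \cite{KG}. For a single sample and a positive kernel there is a standard method. One replaces the Gram matrix by an empirical covariance operator, as in \cite{SWCK}, estimates the Hilbert--Schmidt distance from this operator to its mean, as in \cite{ZB}, and applies the Hoffman--Wielandt inequality, as in \cite{RBD}. The same ingredients are used in randomized linear algebra to sample the rows or columns of a matrix; see \cite{FKV,DKM} and \cite[Appendix A]{TV}. We borrow all of them.

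The matrix $A$ involves two samples, and its two approximations take place in different spaces, $\C^n$ and $L^2(Q)$. Joining them by the triangle inequality gives $4m^2/n$ instead of $2m^2/n$. Bonami and Karoui reach the smaller constant by comparing all partial sums of eigenvalues and computing a fourth moment of $A$. We show that the standard method reaches it as well, after one change. The empirical covariance operator is compared not with its mean, but with an operator that has \emph{the eigenvectors of the mean and the eigenvalues of $T_\kappa$}. This gives at once
\begin{equation}\label{pyth}
\E_Z\|\lambda(A^*A)-\lambda(T_\kappa)\|_{\ell^2}^2\le\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}^2+\frac{m^2}{n}.
\end{equation}

Section 2 contains the complete proof and a comparison with the earlier one. Section 3 treats general kernels, the $\ell^\infty$-norm and the optimality of the constants.

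\smallskip
The symbols $\E_Z$ and $\bP_Z$ refer to the $Z_j$'s alone, the $Y_k$'s being fixed. Hilbert spaces are separable, and inner products are linear in the first variable. We denote by $u\otimes u$ the operator $h\mapsto\langle h,u\rangle u$, so that $\langle u\otimes u,v\otimes v\rangle_\HS=|\langle u,v\rangle|^2$. Expectations of operators are taken in the Hilbert space of Hilbert--Schmidt operators.

\section{Approximation of the spectrum of the integral operator.}

\subsection{Sums of rank one operators.}

We first express each spectrum through an average of rank one operators. Recall that $\lambda(B^*B)=\lambda(BB^*)$ for every compact operator $B$.

Let $v_1,\dots,v_n$ be the columns of $\sqrt n\,A^*$ and $w_1,\dots,w_n$ those of $\sqrt n\,A$. Then $\|v_j\|^2=\|w_k\|^2=m$, and \eqref{entries} gives
\begin{equation}\label{repA}
A^*A=\frac1n\sum_{j=1}^n v_j\otimes v_j,\qquad
AA^*=\frac1n\sum_{k=1}^n w_k\otimes w_k,\qquad
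\E_Z(A^*A)=H_\kappa^{\mathsf T}.
\end{equation}
The transposition does not affect the spectrum. For fixed $Y$'s, the vector $v_j$ is a function of $Z_j$ alone. For fixed $Z$'s, the vector $w_k$ is a function of $Y_k$ alone.

Next, define $f_y\in L^2(Q)$ by $f_y(z)=\sqrt m\,e^{-2i\pi myz}$, so that $\langle f_y,f_x\rangle=\kappa(x-y)$ and $\|f_y\|^2=m$. We have $H_\kappa=B^*B$ and $T_\kappa=F^*F$, where
$$Bc=\frac1{\sqrt n}\sum_{k=1}^n c_kf_{Y_k}\quad(c\in\C^n),\qquad
Fg=\int g(y)f_y\,dP(y)\quad(g\in L^2(P)).$$
Passing to $BB^*$ and $FF^*$, we obtain
\begin{equation}\label{repH}
\lambda(H_\kappa)=\lambda\Big(\frac1n\sum_{k=1}^n f_{Y_k}\otimes f_{Y_k}\Big),\qquad
\lambda(T_\kappa)=\lambda\big(\E(f_{Y_1}\otimes f_{Y_1})\big).
\end{equation}

We need only one inequality on eigenvalues, that of Hoffman and Wielandt \cite{HW} (see \cite{Kato,BE} for infinite dimension). For completeness, we give a standard proof for positive operators.

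\begin{lem}\label{lemHW}
If $S$ and $D$ are positive semi-definite Hilbert--Schmidt operators on the same Hilbert space, then $\|\lambda(S)-\lambda(D)\|_{\ell^2}\le\|S-D\|_\HS$.
\end{lem}

\begin{proof}
Write $S=\sum s_i\,e_i\otimes e_i$ and $D=\sum d_j\,g_j\otimes g_j$, with $s=\lambda(S)$, $d=\lambda(D)$ and orthonormal systems $(e_i)$, $(g_j)$. For $x,y>0$, Bessel's inequality and the monotonicity of $s$ and $d$ give
$$\sum_{s_i>x,\ d_j>y}|\langle e_i,g_j\rangle|^2\le\min\big(\#\{i:s_i>x\},\#\{j:d_j>y\}\big)=\#\{i:s_i>x,\ d_i>y\}.$$
Integration in $x$ and $y$ yields $\langle S,D\rangle_\HS\le\sum s_id_i$. Since $\|S\|_\HS=\|s\|_{\ell^2}$ and $\|D\|_\HS=\|d\|_{\ell^2}$, the lemma follows by expanding the squares.
\end{proof}

\subsection{Estimates in quadratic mean.}

The next lemma is the key step. What matters is that the sequence $a$ is arbitrary.

\begin{lem}\label{key}
Let $u_1,\dots,u_n$ be i.i.d.\ random vectors in a Hilbert space, with $\|u_k\|^2\le m$. Put $S=\frac1n\sum_k u_k\otimes u_k$ and $C=\E S$. Then, for every non-negative non-increasing sequence $a\in\ell^2$,
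$$\E\|\lambda(S)-a\|_{\ell^2}^2\le\|\lambda(C)-a\|_{\ell^2}^2+\frac{m^2}{n}.$$
\end{lem}

\begin{proof}
Enlarging the space changes no spectrum, so we may assume that it has infinite dimension. Write $C=\sum_{j\ge0}\lambda_j(C)\,e_j\otimes e_j$ with $(e_j)_{j\ge0}$ orthonormal, and set
$$D=\sum_{j\ge0}a_j\,e_j\otimes e_j.$$
The operator $D$ is not random, $\lambda(D)=a$, and $S-C$ has mean zero. Hence, by Lemma~\ref{lemHW},
$$\E\|\lambda(S)-a\|_{\ell^2}^2\le\E\|S-D\|_\HS^2=\|C-D\|_\HS^2+\E\|S-C\|_\HS^2.$$
The first term on the right equals $\|\lambda(C)-a\|_{\ell^2}^2$, by the choice of $D$. The second is the variance of an average of $n$ i.i.d.\ terms:
\begin{equation}\label{var}
\E\|S-C\|_\HS^2=\frac{\E\|u_1\|^4-\|C\|_\HS^2}{n}\le\frac{m^2}{n}.
\end{equation}
This proves the lemma.
\end{proof}

\begin{thm}[Bonami--Karoui]\label{mean}
For all laws $P$ and $Q$, we have
\begin{align}
\E\|\lambda(A^*A)-\lambda(T_\kappa)\|_{\ell^2}^2&\le 2m^2/n,\label{meanAT}\\
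\E\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}^2&\le m^2/n,\label{meanHT}\\
\E_Z\|\lambda(A^*A)-\lambda(H_\kappa)\|_{\ell^2}^2&\le m^2/n.\label{meanAH}
\end{align}
\end{thm}

\begin{proof}
By \eqref{repH}, Lemma~\ref{key} with $u_k=f_{Y_k}$ and $a=\lambda(T_\kappa)$ is \eqref{meanHT}. Now fix the $Y_k$'s and apply the lemma to the $v_j$'s of \eqref{repA}. The choice $a=\lambda(H_\kappa)$ gives \eqref{meanAH}, and the choice $a=\lambda(T_\kappa)$ gives \eqref{pyth}. Taking the expectation of \eqref{pyth} and using \eqref{meanHT}, we get \eqref{meanAT}.
\end{proof}

\subsection{Estimates with large probability.}

As in \cite{BK}, we conclude with McDiarmid's inequality \cite{McD}, in the following form. Let $\Phi$ be a real measurable function of $N$ independent random variables, which changes by at most $c$ whenever a single variable is changed. Then
\begin{equation}\label{mcd}
\bP\Big(\Phi>\E\Phi+\xi c\sqrt{N/2}\Big)\le e^{-\xi^2},\qquad\xi>0.
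\end{equation}

\begin{thm}[Bonami--Karoui]\label{tail}
For all laws $P$ and $Q$ and every $\xi>0$, each of the two inequalities \eqref{main} holds with probability at least $1-e^{-\xi^2}$. Moreover, for all values of the $Y_k$'s,
$$\bP_Z\Big(\|\lambda(A^*A)-\lambda(H_\kappa)\|_{\ell^2}\le\frac{m(\xi+1)}{\sqrt n}\Big)\ge1-e^{-\xi^2}.$$
\end{thm}

\begin{proof}
Suppose that one vector $u$ in an average $S=\frac1n\sum_ku_k\otimes u_k$ is replaced by $u'$, where $\|u\|^2,\|u'\|^2\le m$. By Lemma~\ref{lemHW}, the new average $S'$ satisfies
\begin{equation}\label{diff}
\|\lambda(S)-\lambda(S')\|_{\ell^2}^2\le\|S-S'\|_\HS^2=\frac{\|u\|^4+\|u'\|^4-2|\langle u,u'\rangle|^2}{n^2}\le\frac{2m^2}{n^2}.
\end{equation}
Changing one $Z_j$ replaces one vector in the expression \eqref{repA} of $A^*A$. Changing one $Y_k$ replaces one vector in that of $AA^*$, and one in the average \eqref{repH}. So a change of one variable moves each of $\lambda(A^*A)=\lambda(AA^*)$ and $\lambda(H_\kappa)$ by at most $c=\sqrt2\,m/n$ in $\ell^2$.

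Let $\Phi$ be one of the three distances in the statement. The first is a function of all $N=2n$ variables, the second of the $N=n$ variables $Y_k$, and the third, for fixed $Y$'s, of the $N=n$ variables $Z_j$. By the triangle inequality, \eqref{mcd} applies with the above $c$, and $c\sqrt{N/2}=m\sqrt N/n$. In each case Theorem~\ref{mean} gives $\E\Phi\le(\E\Phi^2)^{1/2}\le m\sqrt N/n$. Thus $\Phi\le(\xi+1)m\sqrt N/n$ with probability at least $1-e^{-\xi^2}$, as claimed.
\end{proof}

The proof is now complete, and we compare it with that of \cite{BK}. There, McDiarmid's inequality is preceded by four separate arguments:
\begin{enumerate}
\item[(i)] inequalities for all partial sums of eigenvalues, one of which is quoted from \cite{SWCK};
\item[(ii)] an entrywise computation of $\E\|A^*A\|_\HS^2$ and $\E\|H_\kappa\|_\HS^2$;
\item[(iii)] an Abel summation, which uses (i) to control a cross term;
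\item[(iv)] for the bounded differences, the deletion of a row and a column, Cauchy interlacing and a comparison of traces.
\end{enumerate}
Here Lemma~\ref{key} replaces (i)--(iii), the line \eqref{diff} replaces (iv), and both come from the same classical Lemma~\ref{lemHW}.

Lemma~\ref{key} has several antecedents. The case $a=\lambda(C)$ is the known one-sample argument described in the introduction. The eigenvectors of the mean serve as test vectors for partial sums in \cite[Section 2.1]{BK}. Geometrically, the lemma reflects the classical fact that $x\mapsto\operatorname{dist}(x,K)^2-\|x\|^2$ is concave for any non-empty subset $K$ of a Hilbert space (see \cite{Asp}), here the set of positive operators with spectrum $a$. The contribution of this note is the use of a free sequence $a$ to chain the two samplings, for which we know of no earlier reference.

\section{Extensions and optimality of the constants.}

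Nothing in this section is needed for Theorems~\ref{mean} and~\ref{tail}.

\subsection{General kernels.}

Let $P$ be a Borel probability on a metric space, carried by a separable subset $\mathcal X$ (as is every Radon probability). Let $\kappa(x,y)$ be a continuous Hermitian positive semi-definite kernel with $\kappa(y,y)\le R$. Define $H_\kappa$ and $T_\kappa$ as before, with $\kappa(x,y)$ in place of $\kappa(x-y)$.

In the reproducing kernel Hilbert space of $\kappa$ on $\mathcal X$, the vectors $f_y=\kappa(\cdot,y)$ satisfy $\langle f_y,f_x\rangle=\kappa(x,y)$ and $\|f_y\|^2\le R$. They depend continuously on $y$, so this space is separable. Hence \eqref{repH} still holds, and the proofs above apply with $R$ in place of $m$. They give \cite[Theorem 4]{BK}:
$$\E\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}^2\le\frac{R^2}{n},\qquad
\bP\Big(\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}>\frac{R(\xi+1)}{\sqrt n}\Big)\le e^{-\xi^2}.$$

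\subsection{The uniform norm.}

With the notation of \eqref{diff}, both $u\otimes u$ and $u'\otimes u'$ lie between $0$ and $mI$, so $\|S-S'\|_{\rm op}\le m/n$. By Weyl's inequality $\|\lambda(S)-\lambda(S')\|_{\ell^\infty}\le\|S-S'\|_{\rm op}$, we may take $c=m/n$ when distances are measured in $\ell^\infty$. The bounds on the means remain valid, since $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$. Therefore Theorem~\ref{tail} and its extension to general kernels hold in $\ell^\infty$ with $\xi+1$ replaced by $\xi/\sqrt2+1$. These are Theorems 5 and 6 of \cite{BK}.

\subsection{An extremal example.}

Whether the constants of Theorem~\ref{mean} are optimal is left open in \cite{BK}. When all laws are allowed, they are. Fix $m$ and $n$, and let $P=Q$ be uniform on the $L$ points $\ell/\sqrt{mL}$, $0\le\ell<L$. On these points $\kappa(x-y)$ equals $m$ if $x=y$ and $0$ otherwise. So $T_\kappa=\frac mL I_L$, and $\|\lambda(T_\kappa)\|_{\ell^2}=m/\sqrt L$ tends to $0$ as $L\to\infty$.

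The $Y_k$'s are distinct with probability tending to $1$. In that case $H_\kappa=\frac mnI_n$, so $\|\lambda(H_\kappa)\|_{\ell^2}^2=m^2/n$, and the equality in \eqref{var} gives
\begin{align*}
\E_Z\|\lambda(A^*A)-\lambda(H_\kappa)\|_{\ell^2}^2&=\E_Z\|A^*A-H_\kappa\|_\HS^2=\Big(1-\frac1n\Big)\frac{m^2}{n},\\
\E_Z\|\lambda(A^*A)\|_{\ell^2}^2&=\|H_\kappa\|_\HS^2+\E_Z\|A^*A-H_\kappa\|_\HS^2=\Big(2-\frac1n\Big)\frac{m^2}{n}.
\end{align*}
All the spectra have sum $m$, hence $\ell^2$-norm at most $m$, so the complementary event contributes nothing in the limit. Thus the three mean squared distances of Theorem~\ref{mean}, divided by $m^2/n$, tend to $2-\frac1n$, $1$ and $1-\frac1n$ respectively. None of the constants $2$, $1$, $1$ can therefore be replaced by a smaller absolute constant. This example does not address optimality for a prescribed law, such as the uniform law on $(-1/2,1/2)$.

\end{document}
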